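\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the One-Third Bound\\ for Separating Measures by Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw a segment between any two differently colored points of a red--blue configuration in $\R^d$. How much of the total length can one hyperplane cross? Correa, Griesbach, Harb, Hommelsheim, Jlibene, Livanos and Solan proved a guarantee of one third in every dimension and for every norm, both for point sets and for probability measures in general position. Most of their proof goes into the planar case, which rests on an integral representation of planar norms, and into a reduction to absolutely continuous measures.

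We give a short proof of the full theorem. A single argument covers all $d\geq2$: each color is split into pairs of points and at most one quadruple. The pairs are handled by an inequality of Correa et al., and the quadruples, which matter only in the plane, by convexity of the norm at the point where two bisecting lines cross. The reduction becomes one limit followed by one rounding step. The only non-elementary tool is the Borsuk--Ulam theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that finitely many points of $\R^d$ are colored red and blue, and that each red--blue segment is weighted by its length in some norm $\|\cdot\|$. How large a share of the total weight can one hyperplane be made to cross? More generally, let a red point $X\sim\mu$ and a blue point $Y\sim\nu$ be drawn independently from probability measures with finite first moments, and set
\[
    L=\E\|X-Y\|,\qquad
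    C(H)=\E\bigl[\|X-Y\|\,\mathbf 1_{\{H\text{ strictly separates }X,Y\}}\bigr],\qquad
    M=\sup_H C(H),
\]
where $H$ ranges over affine hyperplanes. The \emph{cut ratio} $\alpha(\cF)$ of a family $\cF$ of pairs $(\mu,\nu)$ is the infimum of $M/L$ over its members with $L>0$.

On the line, the problem goes back to Correa, Cristi, D\"utting, Hajiaghayi, Olkowski and Schewior~\cite{trading}, who placed the ratio between $1/4$ and $1/3$. Correa, Griesbach, Harb, Hommelsheim, Jlibene, Livanos and Solan~\cite{source} closed this gap and carried the guarantee of $1/3$ over to all dimensions and norms. This is their main theorem, stated as Theorem~\ref{thm:main} below. The purpose of this note is to prove it more simply.

\subsection{Our contributions}

The three theorems below are due to~\cite{source}, which contains the only earlier proofs that we know of. We prove all three without assuming any result of that paper. The families of measures are defined in Section~\ref{sec:families}.

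\paragraph{Dimension one.}
For the family $\cP^1_f$ of all pairs of measures on $\R$ with finite first moments, the ratio is known exactly.

\begin{theorem}\label{thm:line}
Whatever norm is chosen on $\R$, we have $\alpha(\cP^1_f)=1/3$.
\end{theorem}

We keep the thresholds of~\cite{source}, namely the two means and their midpoint. Treating the colors symmetrically reduces the analysis to one pointwise inequality, which also covers the case of equal means.

\paragraph{Measure equivalence.}
In higher dimensions the object of study is the family $\cP^d$ of pairs in general position. Its ratio does not change if one restricts to bounded supports, to bounded supports with densities, or to finite point sets.

\begin{theorem}\label{thm:equivalence}
Let $d\geq1$, and equip $\R^d$ with any norm. Then
\[
    \alpha(\cP^d)=\alpha(\cP^d_b)=\alpha(\cP^d_{bc})=\alpha(\cP^d_\N).
\]
\end{theorem}

The proof in~\cite{source} consists of three reductions, with error bounds that hold for all hyperplanes at once. These require a uniform estimate on the mass of thin strips and a quantitative lemma for tilting a hyperplane off one small ball at a time. We instead pass to a limit of nearly optimal hyperplanes first, and only then assign sides to the at most $d$ atoms on the limit. This shows that $M$ is upper semicontinuous at every pair in $\cP^d$, which gives all the equalities together.

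\paragraph{Higher dimensions.}
The main result is the following.

\begin{theorem}\label{thm:main}
Let $d\geq1$, and equip $\R^d$ with any norm. Then $\alpha(\cP^d)\geq1/3$.
\end{theorem}

For $d\geq3$, the proof in~\cite{source} chooses three hyperplanes by the signed ham-sandwich theorem, matches the red mass into pairs, and applies the triangle inequality to each pair. The matching needs one hyperplane to bisect three measures, which a line cannot do in general. The plane therefore receives a second and longer proof. It compares separation probabilities against an arbitrary fourth line, using six correlation inequalities, mass estimates for both colors, and an argument by contradiction. An integral representation of planar norms~\cite{pinelis} then converts probabilities into distances.

Our main observation is that the matching almost survives in the plane. Without the third bisection, the unmatched mass of either color is spread \emph{equally} over the four quadrants formed by two of the lines. If we take one point from each quadrant, their convex hull contains the crossing point of the two lines, and a triangle inequality through that point finishes the proof. Thus the second proof can be dropped altogether, along with the integral representation. Table~\ref{tab:comparison} compares the two approaches.

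\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{0.42\textwidth}p{0.35\textwidth}@{}}
\toprule
Step & In \cite{source} & Here\\
\midrule
$d=1$ & two cases, two auxiliary functions & one pointwise inequality\\[3pt]
$d\geq3$ & inequality for pairs & the same inequality\\[3pt]
$d=2$ & separate proof through probabilities and an integral representation & the same inequality, and convexity for the unmatched mass\\[3pt]
General measures & three quantitative reductions & one limit and one rounding step\\
\bottomrule
\end{tabular}
\caption{The two proofs.}
\label{tab:comparison}
\end{table}

\subsection{Applications and related work}

\paragraph{Applications.}
The one-dimensional ratio controls the profit of threshold policies for trading prophets~\cite{trading}. Consequences for that problem, for posted prices in bilateral trade, and for decision trees are worked out in~\cite[Section~1.2]{source}. That paper also proves $\alpha(\cP^d)\leq1/2$, as well as sharper bounds in large dimension and for the Euclidean norm. We do not revisit these results.

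\paragraph{Borrowed ideas.}
Our three hyperplanes satisfy the planar bisection conditions of~\cite[Section~3.3]{source} and, when $d\geq3$, one more condition from~\cite[Section~3.2]{source}. The function $F$ and Claim~\ref{clm:pair} below also come from the latter section. The new steps are Claims~\ref{clm:split} and~\ref{clm:quadruple}. Smoothing points and taking a limit of hyperplanes is the standard route to the discrete ham-sandwich theorem~\cite[Section~3.1]{matousek}. In~\cite[Section~3.4]{source} it is combined with a rounding of the points on the limit hyperplane, in the proof of a different result about finite sets. Section~\ref{sec:equivalence} adapts that device to arbitrary pairs in $\cP^d$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. The lower bounds are proved in Section~\ref{sec:lower}, and the tight example on the line is recalled in Section~\ref{sec:upper}. Section~\ref{sec:equivalence}, which uses nothing from Sections~\ref{sec:lower} and~\ref{sec:upper}, proves Theorem~\ref{thm:equivalence}.

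\section{Preliminaries}
\label{sec:prelim}

\subsection{Families of measures}
\label{sec:families}

We follow the notation of~\cite{source}. The family $\cP^d_f$ contains all pairs $(\mu,\nu)$ of probability measures on $\R^d$ with finite first moments. Such a pair lies in $\cP^d$ if
\begin{enumerate}
    \item[(i)] no point is an atom of both measures, and any $d+1$ or fewer atoms of $\mu+\nu$ are affinely independent;
    \item[(ii)] the non-atomic parts of $\mu$ and $\nu$ vanish on every hyperplane.
\end{enumerate}
Every pair in $\cP^d$ has $L>0$, because $L=0$ forces $\mu$ and $\nu$ to be the same point mass. Within $\cP^d$, we write $\cP^d_b$ for the pairs with bounded supports, $\cP^d_{bc}$ for the absolutely continuous pairs with bounded supports, and $\cP^d_\N$ for the pairs of uniform measures on two finite sets of equal size.

\subsection{Signed measures and bisection}

Identify an affine function $h(x)=u\cdot x-c$ with $(u,c)\in\R^{d+1}$, and let $\Sph^d$ be the Euclidean unit sphere of this space. Put $\sigma_h(x)=\sgn h(x)$, where $\sgn0=0$. The hyperplane $\{h=0\}$ \emph{bisects} a finite signed measure $\lambda$ if $\int\sigma_h\,d\lambda=0$. We write $\sigma_h\lambda$ for the signed measure with density $\sigma_h$ with respect to $\lambda$.

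The Borsuk--Ulam theorem says that every continuous odd map $\Sph^d\to\R^k$ with $k\leq d$ has a zero~\cite[Section~2.1]{matousek}. It has the following classical consequence; see~\cite{stone-tukey} and~\cite[Chapter~3]{matousek}.

\begin{lemma}[Signed ham-sandwich theorem]\label{lem:ham}
Let $\lambda_1,\dots,\lambda_k$ be absolutely continuous finite signed measures on $\R^d$, with $k\leq d$ and with $\lambda_1$ a probability measure. Then one hyperplane bisects them all.
\end{lemma}
\begin{proof}
The map $h\mapsto(\int\sigma_h\,d\lambda_j)_{j\leq k}$ is odd on $\Sph^d$, and it is continuous by dominated convergence. Hence it vanishes at some $h$. This $h$ is not constant, since $\int\sigma_h\,d\lambda_1=0$.
\end{proof}

\subsection{Couplings and Wasserstein convergence}

For pairs in $\cP^d_f$, we write $(\mu_n,\nu_n)\to(\mu,\nu)$ if both measures converge in the $1$-Wasserstein distance. Explicitly, for each $n$ there is a coupling $(X,X_n)$ of $\mu,\mu_n$ and, independent of it, a coupling $(Y,Y_n)$ of $\nu,\nu_n$, such that $\E\|X-X_n\|+\E\|Y-Y_n\|\to0$. The triangle inequality then gives
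\begin{equation}\label{eq:lengths}
    \E\,\bigl|\|X_n-Y_n\|-\|X-Y\|\bigr|\to0.
\end{equation}
We use $L_n$, $C_n$ and $M_n$ for the quantities attached to $(\mu_n,\nu_n)$. By~\eqref{eq:lengths}, $L_n\to L$.

\section{Lower Bounds}
\label{sec:lower}

Theorem~\ref{thm:main} follows from Proposition~\ref{prp:line} when $d=1$, and from Proposition~\ref{prp:three} and Theorem~\ref{thm:equivalence} when $d\geq2$.

\subsection{The $d=1$ case}

\begin{proposition}\label{prp:line}
Every pair in $\cP^1_f$ satisfies $M\geq L/3$.
\end{proposition}
\begin{proof}
Rescaling the norm, we may take it to be the absolute value. After translating and possibly swapping the colors, $\E X=-m$ and $\E Y=m$ for some $m\geq0$. Let
\[
    g(x)=\sgn(x+m)+\sgn(x)+\sgn(x-m).
\]
The product $(x-y)(\sgn(x-\tau)-\sgn(y-\tau))$ equals $2|x-y|$ if $\tau$ lies strictly between $x$ and $y$, equals $|x-y|$ if $\tau\in\{x,y\}$, and vanishes otherwise. By dominated convergence, its mean at $(X,Y)$ is $\lim_{\eps\downarrow0}(C(\tau-\eps)+C(\tau+\eps))\leq2M$. Adding this for $\tau=-m,0,m$ and using independence, we get
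\begin{equation}\label{eq:line-sum}
    6M\geq\E[(X-Y)(g(X)-g(Y))]=\E[(X-m)g(X)]+\E[(Y+m)g(Y)].
\end{equation}

Next, every real $x$ satisfies
\[
    (m-x)(1-g(x))\geq2(|x|-x).
\]
For $x\geq0$, the right side is zero, while $g(x)\leq1$ if $x<m$ and $g(x)=3$ if $x>m$. For $-m\leq x<0$, the two factors on the left are at least $2|x|$ and $2$. For $x<-m$, they are at least $|x|$ and $4$.

Rearranged, the inequality reads $(x-m)g(x)\geq2|x|-(x+m)$. Apply it to $X$ and to $-Y$, both of which have mean $-m$. As $g$ is odd, \eqref{eq:line-sum} yields $6M\geq2\E|X|+2\E|Y|\geq2L$.
\end{proof}

\subsection{The $d\geq2$ case}

\begin{proposition}\label{prp:three}
If $d\geq2$ and $(\mu,\nu)\in\cP^d_{bc}$, then there are hyperplanes $H_1,H_2,H_3$ with
\[
    C(H_1)+C(H_2)+C(H_3)\geq L.
\]
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:ham} three times, writing $\sigma_i$ for the sign function of $H_i$. Let $H_1$ bisect $\mu$ and $\nu$. Let $H_2$ bisect $\mu$ and $\sigma_1\nu$. Let $H_3$ bisect $\nu$ and $\sigma_1\mu$, and also $\sigma_2\mu$ if $d\geq3$. Thus
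\begin{align}
    \E_\mu[\sigma_1]=\E_\mu[\sigma_2]=\E_\mu[\sigma_1\sigma_3]&=0,\tag{R}\label{eq:red}\\
    \E_\nu[\sigma_1]=\E_\nu[\sigma_3]=\E_\nu[\sigma_1\sigma_2]&=0,\tag{B}\label{eq:blue}
\end{align}
and $\kappa:=\E_\mu[\sigma_2\sigma_3]$ is zero unless $d=2$. Swapping the colors together with the indices $2$ and $3$ interchanges \eqref{eq:red} and \eqref{eq:blue}. We call this \emph{color symmetry}.

Let $N(x,y)$ count the indices $i$ for which $H_i$ strictly separates $x$ from $y$, and put
\[
    F(x,y)=(N(x,y)-1)\|x-y\|,\qquad F(\mu,\nu)=\iint F(x,y)\,d\mu(x)\,d\nu(y).
\]
We have to show that $F(\mu,\nu)\geq0$.

For $s\in\{\pm1\}^3$, the \emph{cell} $s$ is the set on which $(\sigma_1,\sigma_2,\sigma_3)=s$. The eight cells carry all the mass. Keeping the hyperplanes fixed, move the red mass of each cell, if any, to a single point drawn from $\mu$ conditioned on that cell. Do the same for blue, independently. This preserves \eqref{eq:red}, \eqref{eq:blue} and $\kappa$, and it preserves $F(\mu,\nu)$ in expectation. We may therefore assume that each color occupies at most one point of each cell.

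A \emph{red pair} consists of two points in cells of the form $s$ and $s':=(-s_1,-s_2,s_3)$. A \emph{blue pair} consists of two points in cells of the form $s$ and $(-s_1,s_2,-s_3)$. A \emph{quadruple} has one point in each of the four cells with a given value of $s_2s_3$. We identify these sets with the uniform probability measures on them. Red pairs satisfy \eqref{eq:red}, blue pairs satisfy \eqref{eq:blue}, and quadruples satisfy both.

\begin{claim}\label{clm:split}
The measure $\mu$ is a convex combination of red pairs and, if $\kappa\neq0$, one quadruple. The measure $\nu$ is a convex combination of blue pairs and at most one quadruple.
\end{claim}
\begin{proof}
Off the hyperplanes, the indicator of cell $s$ is $\prod_i(1+s_i\sigma_i)/2$. Hence, by \eqref{eq:red},
\[
    \mu(\text{cell }s)-\mu(\text{cell }s')
    =\frac14\,\E_\mu[(s_1\sigma_1+s_2\sigma_2)(1+s_3\sigma_3)]
    =\frac{\kappa\,s_2s_3}{4}.
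\]
If $\kappa\neq0$, each of the four cells $s$ with $s_2s_3=\sgn\kappa$ outweighs its partner $s'$ by $|\kappa|/4$, and this surplus is $|\kappa|$ times a quadruple. Once it is removed, partner cells have equal mass, so what remains is a combination of red pairs. Color symmetry gives the statement for $\nu$.
\end{proof}

The next claim is the inequality of~\cite[Section~3.2]{source}.

\begin{claim}\label{clm:pair}
If $\pi$ is a red pair and $\rho$ is a component of $\nu$ from Claim~\ref{clm:split}, then $F(\pi,\rho)\geq0$.
\end{claim}
\begin{proof}
Let $x,x'$ be the points of $\pi$, in cells $s,s'$. For $y$ in any cell, put $a=s_1s_2\sigma_1(y)\sigma_2(y)$ and $b=s_3\sigma_3(y)$. To the two counts $N(x,y)$ and $N(x',y)$, the hyperplanes $H_1,H_2$ contribute $0$ and $2$ in some order if $a=1$, and $1$ each if $a=-1$. The hyperplane $H_3$ adds $1$ to both counts if $b=-1$, and nothing otherwise. The triangle inequality now gives the last row of the following table.
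\[
\begin{array}{c|cccc}
    (a,b) & (1,1) & (1,-1) & (-1,1) & (-1,-1)\\ \hline
    \text{the two counts} & 0,\,2 & 1,\,3 & 1,\,1 & 2,\,2\\
    F(x,y)+F(x',y)\text{ is at least} & -\|x-x'\| & 0 & 0 & \|x-x'\|
\end{array}
\]
In every column the bound equals $-\frac{a+b}{2}\|x-x'\|$. Since $\rho$ satisfies \eqref{eq:blue}, both $a$ and $b$ have mean zero when $y\sim\rho$.
\end{proof}

\begin{claim}\label{clm:quadruple}
If $d=2$ and $\pi,\rho$ are quadruples, then $F(\pi,\rho)\geq0$.
\end{claim}
\begin{proof}
If $\sigma_2\sigma_3$ takes different values on $\pi$ and $\rho$, then exactly one of $H_2,H_3$ separates any point of $\pi$ from any point of $\rho$, so $F\geq0$ on all these pairs. Suppose that it takes the same value. Then $H_2$ and $H_3$ separate the same pairs.

Number the quadrants $(\sigma_1,\sigma_2)=(+,+),(-,-),(-,+),(+,-)$ by $1,2,3,4$, and let $x_k$ and $y_k$ be the points of $\pi$ and $\rho$ in quadrant $k$. The coefficient $N(x_j,y_k)-1$ is $-1$ if $j=k$. It is $2$ if $\{j,k\}$ is $\{1,2\}$ or $\{3,4\}$, it is $1$ if $\{j,k\}$ is $\{2,3\}$ or $\{4,1\}$, and it is $0$ otherwise. Therefore
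\begin{equation}\label{eq:two-cycles}
    16\,F(\pi,\rho)=w(x_1,y_2,x_3,y_4)+w(y_1,x_2,y_3,x_4)-\sum_{k=1}^4\|x_k-y_k\|,
\end{equation}
where $w$ is the weighted length of the cycle in Figure~\ref{fig:cycle}:
\[
    w(z_1,z_2,z_3,z_4)=2\|z_1-z_2\|+\|z_2-z_3\|+2\|z_3-z_4\|+\|z_4-z_1\|.
\]

Take any points $z_1,\dots,z_4$ with $z_k$ in quadrant $k$. The segments $z_4z_1$ and $z_2z_3$ meet the line $H_2$ on opposite sides of $H_1$. So $H_1$ and $H_2$ cross at a single point $o$, which lies in the convex hull of the $z_k$. It follows that
\begin{equation}\label{eq:star}
    \sum_{k=1}^4\|z_k-o\|\leq w(z_1,z_2,z_3,z_4).
\end{equation}
Indeed, the left side is a convex function of $o$, so it is enough to check the inequality with $o$ replaced by each of the $z_k$. The symmetries of the weighted cycle take any vertex to any other, so it is enough to check $z_1$. There it follows from $\|z_3-z_1\|\leq\|z_1-z_2\|+\|z_2-z_3\|$.

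Applying \eqref{eq:star} to both cycles in \eqref{eq:two-cycles}, we obtain
\[
    16\,F(\pi,\rho)\geq\sum_{k=1}^4\bigl(\|x_k-o\|+\|y_k-o\|-\|x_k-y_k\|\bigr)\geq0.\qedhere
\]
\end{proof}

By Claim~\ref{clm:split}, $F(\mu,\nu)$ is a convex combination of terms $F(\pi,\rho)$, where $\pi$ is a component of $\mu$ and $\rho$ is a component of $\nu$. If $\pi$ is a pair, the term is non-negative by Claim~\ref{clm:pair}. If $\rho$ is a pair, the same holds by color symmetry. If both are quadruples, then $\kappa\neq0$, so $d=2$ and Claim~\ref{clm:quadruple} applies. Hence $F(\mu,\nu)\geq0$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,font=\small,
  rp/.style={circle,fill=red!80!black,inner sep=2.2pt},
  bp/.style={rectangle,fill=blue!80!black,inner sep=2.8pt}]
  \draw[dashed,black!60] (0,-1.0) -- (0,1.8) node[above,black] {$H_1$};
  \draw[dashed,black!60] (-2.4,0) -- (3.1,0) node[right,black] {$H_2$};
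  \coordinate (A) at (2.4,1.3);
  \coordinate (B) at (-1.6,-0.4);
  \coordinate (C) at (-1.2,1.3);
  \coordinate (D) at (2.0,-0.6);
  \draw[line width=1.6pt] (A) -- (B) (C) -- (D);
  \draw (B) -- (C) (D) -- (A);
  \node[rp,label=above right:$z_1$] at (A) {};
  \node[bp,label=below left:$z_2$] at (B) {};
  \node[rp,label=above left:$z_3$] at (C) {};
  \node[bp,label=below right:$z_4$] at (D) {};
  \fill (0,0) circle (1.5pt) node[below right] {$o$};
\end{tikzpicture}
\caption{One of the two cycles in \eqref{eq:two-cycles}; the other has the opposite color in each quadrant. Thick edges have weight $2$ and thin edges weight $1$. The convex hulls of both cycles contain $o$.}
\label{fig:cycle}
\end{figure}

\section{Upper Bound on the Line}
\label{sec:upper}

For completeness we recall the example of~\cite{trading,source}, with different parameters. Together with Proposition~\ref{prp:line}, it proves Theorem~\ref{thm:line}.

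\begin{proposition}
We have $\alpha(\cP^1_f)\leq\alpha(\cP^1)\leq1/3$.
\end{proposition}
\begin{proof}
Again take the norm to be the absolute value. For small $\eps>0$, let
\[
    \mu=(1-\eps)\delta_{-\eps}+\eps\delta_{2},\qquad \nu=(1-\eps)\delta_{\eps}+\eps\delta_{-2}.
\]
This pair lies in $\cP^1\subseteq\cP^1_f$, and its four atoms alternate in color. Each of the three pairs of neighbors contributes $2\eps+O(\eps^2)$ to $L$, and the outer pair contributes $4\eps^2$. A threshold separates at most one pair of neighbors, so $M/L\leq1/3+O(\eps)$.
\end{proof}

\section{Measure Equivalence}
\label{sec:equivalence}

Fix $(\mu,\nu)\in\cP^d$. For Borel functions $f,g:\R^d\to[-1,1]$, define the fractional cut value
\[
    V(f,g)=\E\Bigl[\|X-Y\|\,\frac{1-f(X)g(Y)}{2}\Bigr].
\]
We first show that nothing is gained by giving fractional signs to the points on a hyperplane.

\begin{lemma}\label{lem:round}
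If $h\in\Sph^d$ and $f=g=\sigma_h$ on $\{h\neq0\}$, then $V(f,g)\leq M$.
\end{lemma}
\begin{proof}
If $h$ is constant, then $V(f,g)=0$. Otherwise, by (i) and (ii), the hyperplane $\{h=0\}$ contains at most $d$ atoms and no other mass. These atoms are affinely independent, and each has only one color. The only values on the hyperplane that affect $V(f,g)$ are those of $f$ at its red atoms and those of $g$ at its blue atoms. Since $V(f,g)$ is affine in each of these values separately, we can move them to $\pm1$, one after another, without decreasing it.

Let $\ell$ be an affine function that takes the resulting values at these atoms. For $\mu$-almost every $x$, we have $\sigma_{h+t\ell}(x)=f(x)\in\{\pm1\}$ once $t>0$ is small enough. The same holds for $\nu$ and $g$. By dominated convergence, $V(f,g)=\lim_{t\downarrow0}C(\{h+t\ell=0\})\leq M$.
\end{proof}

\begin{lemma}\label{lem:usc}
If $(\mu_n,\nu_n)\to(\mu,\nu)$, then $\limsup_nM_n\leq M$.
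\end{lemma}
\begin{proof}
Choose hyperplanes $\{h_n=0\}$, with $h_n\in\Sph^d$, such that $C_n(\{h_n=0\})\geq M_n-1/n$. Pass to a subsequence along which $M_n$ tends to its upper limit and $h_n$ tends to some $h\in\Sph^d$. Using the couplings from Section~\ref{sec:prelim}, put
\[
    f_n(x)=\E[\sigma_{h_n}(X_n)\mid X=x],\qquad g_n(y)=\E[\sigma_{h_n}(Y_n)\mid Y=y].
\]
By \eqref{eq:lengths} and the independence of the two couplings,
\[
    M_n-\frac1n\leq\E\Bigl[\|X_n-Y_n\|\,\frac{1-\sigma_{h_n}(X_n)\sigma_{h_n}(Y_n)}{2}\Bigr]=V(f_n,g_n)+o(1).
\]
Since $h_n(X_n)-h(X)\to0$ in probability,
\[
    \Pr[\,h(X)\neq0\text{ and }\sigma_{h_n}(X_n)\neq\sigma_h(X)\,]\to0.
\]
Thus, on the set $\{h\neq0\}$, we have $f_n\to\sigma_h$ in $\mu$-measure, and likewise $g_n\to\sigma_h$ in $\nu$-measure. Let $\tilde f_n,\tilde g_n$ equal $\sigma_h$ on this set and $f_n,g_n$ off it. By dominated convergence,
\[
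    |V(f_n,g_n)-V(\tilde f_n,\tilde g_n)|
    \leq\E\bigl[\|X-Y\|\bigl(|f_n-\tilde f_n|(X)+|g_n-\tilde g_n|(Y)\bigr)\bigr]\to0.
\]
Lemma~\ref{lem:round} gives $V(\tilde f_n,\tilde g_n)\leq M$, so $M_n\leq M+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Let $\cF$ be one of $\cP^d_b$, $\cP^d_{bc}$, $\cP^d_\N$. Since $\cF\subseteq\cP^d$, we have $\alpha(\cP^d)\leq\alpha(\cF)$.

Conversely, every $(\mu,\nu)\in\cP^d$ is a limit of pairs $(\mu_n,\nu_n)\in\cF$. To see this, approximate $X$ and $Y$ in $L^1$ by random vectors with finitely many values, and round the probabilities of these values to multiples of $1/k$ for a large $k$. Spreading each atom uniformly over a small ball gives a nearby pair in $\cP^d_{bc}\subseteq\cP^d_b$. Splitting each atom into nearby generic points of mass $1/k$ gives one in $\cP^d_\N$.

As $L_n\to L>0$, Lemma~\ref{lem:usc} yields $\alpha(\cF)\leq\limsup_nM_n/L_n\leq M/L$. This holds for every pair in $\cP^d$, so $\alpha(\cF)\leq\alpha(\cP^d)$.
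\end{proof}

\section*{AI Disclosure Statement}

This note, including its proofs, was produced by Claude, an AI system, working from~\cite{source}.

\end{document}
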